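\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the learning rate for interaction kernels\\
in stochastic systems of interacting particles}
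\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regularized maximum likelihood estimator of the interaction
kernel of a stochastic particle system observed along $M$ independent
trajectories. Lu, Maggioni and Tang proved that, under a coercivity
condition, its mean squared error is of order $(\log M/M)^{2s/(2s+1)}$ for
kernels of regularity $s$. We give a short, self-contained proof of their
theorem. We bound two exponential moments of the log-likelihood at a fixed
kernel, and then integrate one convexity inequality over the hypothesis
space. No covering argument, continuity estimate for the likelihood, or
control of the empirical normal matrix is needed. The proof also gives a
deviation bound and strong consistency, requires no smoothness of the
hypothesis functions, and removes the logarithm from the rate when the
dimension is chosen accordingly.
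\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge2$ particles move in $\R^d$ according to
\begin{equation}\label{eq:sde}
d\bx_{i,t}=\frac1N\sum_{j=1}^N
\phi(\|\bx_{j,t}-\bx_{i,t}\|)(\bx_{j,t}-\bx_{i,t})\,dt+\sigma\,d\bB_{i,t},
\qquad i=1,\dots,N.
\end{equation}
Here $\phi:\R_+\to\R$ is the \emph{interaction kernel}, $\sigma>0$, and
$\bB$ is a standard Brownian motion in $\R^{Nd}$. The initial state has law
$\mu_0$ and is independent of $\bB$. For the state
$\bX_t=(\bx_{i,t})_{i=1}^N$, the system reads
\begin{equation}\label{eq:vec}
d\bX_t=\ff_\phi(\bX_t)\,dt+\sigma\,d\bB_t,
\end{equation}
and the drift $\ff_\phi$ is linear in $\phi$.

These equations model opinion formation, granular media and molecular motion.
The kernel is often unknown and must be learned from trajectories. For
deterministic systems this problem was studied in \cite{BFHM,LZTM}. For
\eqref{eq:sde}, Lu, Maggioni and Tang \cite{LMT} showed that a regularized
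maximum likelihood estimator (MLE) attains the rate of one-dimensional
nonparametric regression, up to a logarithm. Related results for scalar
diffusions observed along independent paths are in \cite{CGC,DDM}. Wang,
Seroussi and Lu \cite{WSL} later obtained the rate without the logarithm and
without coverings, using the matrix Chernoff inequality and conditions on the
basis functions. Their result concerns a different, tamed estimator, in a
static regression model whose noise is independent of the positions.

\medskip
Our aim is an elementary proof of the main theorem of \cite{LMT}, for the
original dynamics and the original estimator.

\subsection{Overview of the main results}

Let $\widehat\phi$ be the MLE over a ball $\cH$, for the uniform norm, in a
space of dimension $p$ with coercivity constant $c$. We prove that, with
probability at least $1-\delta$,
\[
\tn{\widehat\phi-\phi}^2\lesssim\frac1c
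\left(\min_{\psi\in\cH}\tn{\psi-\phi}^2+\frac{p+\log(1/\delta)}{M}\right),
\]
where $\tn{\cdot}$ is the weighted $L^2$ norm in \eqref{eq:norm}. The same
bound without $\log(1/\delta)$ holds in expectation. The convergence rate
\cite[Theorem 3.2]{LMT} and strong consistency \cite[Theorem 3.1]{LMT} follow
by substitution.

\paragraph{The argument.}
The difficulty is to pass from a fixed kernel to the random kernel
$\widehat\phi$. In \cite{LMT} this is done with a net, following \cite{WZ}.
The likelihood must then be compared at nearby kernels. To this end its
stochastic integral is removed by It\^o's formula and the gradient structure
of the system, and the resulting derivatives are controlled by a
Markov--Bernstein inequality. Moments of all orders and a Bernstein inequality
then give concentration on the net.

We use instead the fact that moving any kernel halfway towards $\widehat\phi$
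cannot decrease its likelihood. This move divides volumes by $2^p$, wherever
$\widehat\phi$ lies. After integration over $\cH$, the likelihood therefore
has to be estimated only at fixed kernels. The whole proof consists of that
estimate (Lemma~\ref{lem:moments}), the integration
(Lemma~\ref{lem:convex}), and the triangle inequality.

\paragraph{Origin of the ideas.}
Shrinking a convex set towards an optimizer, at the price of a volume ratio,
is a device of Blum and Kalai \cite{BK}. It was used in online optimization
in \cite{HAK}, and for the constrained MLE in generalized linear models by
Lee, Yun and Jun \cite{LYJ}. In those works the shrinking ratio decreases with
the sample size, which produces a logarithm. Removing such logarithms by an
exponential weight in the true risk is the idea of PAC-Bayesian localization
\cite{Catoni,Zhang}. Closest to our use of it are Audibert and Catoni
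\cite{AC}, who analyze randomized estimators on convex sets by comparing
integrals of such weights at different temperatures. Lemma~\ref{lem:convex}
combines the two devices, with a fixed ratio, so as to treat the minimizer
itself. For a class of bounded exp-concave losses, Puchkin and Zhivotovskiy
\cite{PZ} bound the excess risk of the minimizer at the same order
$(p+\log(1/\delta))/M$, using symmetrization, peeling and chaining.

\subsection{Notation and outline}

We mostly keep the notation of \cite{LMT}. A \emph{kernel} is a bounded Borel
function on $[0,R]$, extended by zero to $\R_+$, and $\|\cdot\|_\infty$ is the
supremum norm. The true kernel belongs to
\[
\mathcal K_{R,S}=\{\varphi\in C^1(\R_+):\ \operatorname{supp}\varphi\subset[0,R],\
\|\varphi\|_\infty+\|\varphi'\|_\infty\le S\},\qquad R,S>0.
\]
Thus $\ff_\phi$ is bounded and Lipschitz, and \eqref{eq:vec} has a unique
strong solution. For a linear space $\cV$ of kernels we write
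$\mathcal B^\infty_{S_0}(\cV)=\{\varphi\in\cV:\|\varphi\|_\infty\le S_0\}$.
Pairwise distances are denoted by $r_{ij}=\|\bx_j-\bx_i\|$.

Section~\ref{sec:setting} defines the estimator and the norm.
Section~\ref{sec:theory} states and proves the theorems. The appendix records
the one inequality from stochastic calculus that we use. No result of
\cite{LMT} is assumed.

\section{Nonparametric inference of the kernel}\label{sec:setting}

\subsection{The regularized maximum likelihood estimator}

The data are $M$ independent trajectories $\bX^{(1)},\dots,\bX^{(M)}$ of
\eqref{eq:vec} on $[0,T]$. The error functional is the normalized negative
log-likelihood
\begin{equation}\label{eq:loss}
\cE_{T,M}(\varphi)=\frac1{2\sigma^2NTM}\sum_{m=1}^M
\left(\int_0^T\|\ff_\varphi(\bX^{(m)}_t)\|^2dt
-2\int_0^T\langle\ff_\varphi(\bX^{(m)}_t),d\bX^{(m)}_t\rangle\right).
\end{equation}
Given $\cH=\mathcal B^\infty_{S_0}(\cV)$ with $\cV$ of finite dimension, the
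regularized MLE is
\[
\widehat\phi_{T,M,\cH}\in\operatorname*{arg\,min}_{\varphi\in\cH}\cE_{T,M}(\varphi).
\]
We define the stochastic integrals on a basis of $\cV$ and extend them
linearly. Then, for every realization of the data, $\cE_{T,M}$ is a convex
quadratic polynomial on $\cV$, and it attains its minimum on the compact set
$\cH$. Our results hold for every measurable choice of minimizer.

\subsection{The measure of pairwise distances and the norm}

Let $\rho_T$ be the law of $r_{ij}(t)$ when the pair $i\ne j$ and the time
$t\in[0,T]$ are drawn uniformly, independently of each other and of the
trajectory. Errors are measured by
\begin{equation}\label{eq:norm}
\tn{h}^2=\int_{\R_+}|h(r)r|^2\rho_T(dr)
=\frac1{N(N-1)T}\,\E\int_0^T\sum_{i\ne j}|h(r_{ij}(t))\,r_{ij}(t)|^2dt.
\end{equation}
Every kernel $h$ satisfies $\tn h\le R\|h\|_\infty$. Also, by the
Cauchy--Schwarz inequality, at every state $\bX$,
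\begin{equation}\label{eq:drift}
\|\ff_h(\bX)\|^2\le\frac1N\sum_{i\ne j}|h(r_{ij})\,r_{ij}|^2
\le NR^2\|h\|_\infty^2.
\end{equation}

\section{Learning theory for continuous-time observations}\label{sec:theory}

\subsection{The coercivity condition}

Define a nonnegative quadratic form on kernels by
\[
\cQ(h)=\frac1{2\sigma^2NT}\,\E\int_0^T\|\ff_h(\bX_t)\|^2dt.
\]
Like $\tn{\cdot}$, it is a deterministic functional, so its value at a random
kernel is a random variable. Its square root is a seminorm, and
\eqref{eq:norm} and \eqref{eq:drift} give
\begin{equation}\label{eq:upper}
\cQ(h)\le\frac{\tn h^2}{2\sigma^2}.
\end{equation}
Coercivity is the reverse inequality.

\begin{definition}[Coercivity condition \cite{BFHM,LMT}]
The coercivity condition holds on a set of kernels, with constant $c>0$, if
$c\,\tn h^2\le\cQ(h)$ for every $h$ in that set.
\end{definition}

\subsection{Consistency and rate of convergence}

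Let $(\cL_n)_{n\ge1}$ be finite-dimensional linear spaces of kernels. Given a
radius $S_0\ge S$, put
\begin{equation}\label{eq:kappa}
\cH_n=\mathcal B^\infty_{S_0}(\cL_n),\qquad
\kappa=\frac4{NT}+\frac{18R^2S_0^2}{\sigma^2}.
\end{equation}

\begin{theorem}[Strong consistency]\label{thm:consistency}
Let $\phi\in\mathcal K_{R,S}$ and $S_0>S$, and let the coercivity condition
hold on $\bigcup_n\cL_n$ with constant $c_\cL>0$. If the indices $n_M$ satisfy
\[
\inf_{\varphi\in\cL_{n_M}}\|\varphi-\phi\|_\infty\to0
\quad\text{and}\quad\frac{\dim\cL_{n_M}}M\to0\qquad\text{as }M\to\infty,
\]
then $\tn{\widehat\phi_{T,M,\cH_{n_M}}-\phi}\to0$ almost surely.
\end{theorem}

\begin{theorem}[Convergence rate]\label{thm:main}
Let $\phi\in\mathcal K_{R,S}$, and let the coercivity condition hold on
$\bigcup_n\cL_n$ with constant $c_\cL>0$. Suppose that, for some $c_0,c_2,s>0$
and all $n$,
\[
\dim\cL_n\le c_0n,\qquad
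\inf_{\varphi\in\cL_n}\|\varphi-\phi\|_\infty\le c_2n^{-s},
\]
and take $S_0=c_2+S$. Then, for all $n,M\ge1$,
\begin{equation}\label{eq:main}
\E\,\tn{\widehat\phi_{T,M,\cH_n}-\phi}^2
\le\frac{333\,\kappa}{c_\cL}\left(n^{-2s}+\frac{c_0n}M\right).
\end{equation}
For $0<\delta<1$, with probability at least $1-\delta$, the squared error
itself obeys this bound with $c_0n+\log(1/\delta)$ in place of $c_0n$.

In particular, let $M\ge2$ and $n\asymp(M/\log M)^{1/(2s+1)}$, say
$A^{-1}\le n^{2s+1}(\log M)/M\le A$. Then
\begin{equation}\label{eq:rate}
\E\,\tn{\widehat\phi_{T,M,\cH_n}-\phi}^2
\le\frac{C}{c_\cL^2}\left(\frac{\log M}M\right)^{\frac{2s}{2s+1}},
\qquad C=\frac{333\,\kappa}{2\sigma^2}\,A(1+2c_0).
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{LMT}]
Inequality \eqref{eq:rate} is \cite[Theorem 3.2]{LMT}. Its constant depends
only on $\sigma,N,T,R,S_0$ once $c_0$ and the constant in $\asymp$ are fixed,
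as they are in the proof given there. Two hypotheses of that theorem are
dropped: the inclusion $\cL_n\subset C^{1,1}[0,R]$, and the Markov--Bernstein
inequality
$\|\varphi'\|_\infty\le c_1(\dim\cL_n)^\gamma\|\varphi\|_\infty$ on $\cL_n$.
Likewise, Theorem~\ref{thm:consistency} contains \cite[Theorem 3.1]{LMT},
where the radius is at least $2S$ and the dimensions $n_M\to\infty$ satisfy
$n_M\log n_M=o(M)$. The balls are written there as open balls. This makes no
difference, since a minimizer over an open ball also minimizes over its
closure.
\end{remark}

\begin{remark}[Removing the logarithm]
With $n\asymp M^{1/(2s+1)}$, the bound \eqref{eq:main} is of order
$c_\cL^{-1}M^{-2s/(2s+1)}$. If $\phi\in C^{k,\alpha}$ and $s=k+\alpha$,
Taylor's formula shows that piecewise polynomials of degree at most $k$ on $n$
equal subintervals of $[0,R]$ meet the dimension and approximation conditions.
Discontinuous hypothesis functions, such as those in the experiments of
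\cite{LMT}, are therefore allowed.
\end{remark}

\subsection{Proof of the theorems}

Fix a linear space $\cV$ of kernels of dimension $p$, a radius $S_0\ge S$, and
$\phi\in\mathcal K_{R,S}$. Write $\cH=\mathcal B^\infty_{S_0}(\cV)$ and
$\widehat\phi=\widehat\phi_{T,M,\cH}$. For $u\in\cH$ set
\[
F(u)=\frac M\kappa\bigl(\cE_{T,M}(u)-\cE_{T,M}(\phi)\bigr),\qquad
g(u)=\frac M{4\kappa}\,\cQ(u-\phi).
\]
Both functions are convex and continuous. The function $g$ is deterministic,
while $F$ is random and is minimized at $\widehat\phi$. We first compare them
at a fixed kernel.

\begin{lemma}[Exponential moments at a fixed kernel]\label{lem:moments}
For every $u\in\cH$,
\[
\E\,e^{-F(u)}\le e^{-2g(u)},\qquad \E\,e^{F(u)}\le e^{6g(u)}.
\]
\end{lemma}

\begin{proof}
For one trajectory, let
\[
q=\frac1{2\sigma^2}\int_0^T\|\ff_{u-\phi}(\bX_t)\|^2dt,\qquad
Z=\frac1\sigma\int_0^T\langle\ff_{u-\phi}(\bX_t),d\bB_t\rangle.
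\]
Since $\|u-\phi\|_\infty\le2S_0$, \eqref{eq:drift} gives
$0\le q\le b:=2NTR^2S_0^2/\sigma^2$. Put $\lambda=1/(NT\kappa)=1/(4+9b)$.
Inserting \eqref{eq:vec} in \eqref{eq:loss} shows that $F(u)$ is a sum of $M$
independent copies of $\lambda(q-Z)$. Also, $M\lambda\,\E q=4g(u)$.

Let $\theta=\pm\lambda$ and $\nu=2\theta+4\theta^2$. By convexity of the
exponential,
\[
e^{\theta(q-Z)}\le\tfrac12e^{-2\theta Z-4\theta^2q}+\tfrac12e^{\nu q}.
\]
The quadratic variation of $Z$ is $2q$, so
$\E\,e^{-2\theta Z-4\theta^2q}\le1$ by \eqref{eq:super}. Next,
$|\nu|\le3\lambda$ and $|\nu q|\le1$, so
$e^{\nu q}\le1+\nu q+\nu^2q^2\le1+(\nu+9\lambda^2b)q$. Hence
\[
\E\,e^{\theta(q-Z)}
\le1+\Bigl(\theta+\frac{\lambda^2(4+9b)}2\Bigr)\E q
\le\exp\Bigl(\Bigl(\theta+\frac\lambda2\Bigr)\E q\Bigr).
\]
Taking $M$-th powers gives $\E\,e^{\pm F(u)}\le e^{(\pm4+2)g(u)}$.
\end{proof}

The next lemma passes from fixed kernels to the estimator.

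\begin{lemma}[Exponential moment at the estimator]\label{lem:convex}
For every $\psi\in\cH$,
\[
\E\exp\bigl(\tfrac1{10}g(\widehat\phi)-3g(\psi)\bigr)\le8^p.
\]
\end{lemma}

\begin{proof}
The case $p=0$ is trivial. Let $Y=\frac1{10}g(\widehat\phi)-3g(\psi)$. For
$u\in\cH$, consider the two points of $\cH$
\[
v=\frac{u+3\psi}4,\qquad w=\frac{v+\widehat\phi}2.
\]
They satisfy
\[
F(w)\le F(v),\qquad 4g(v)\le g(u)+3g(\psi),\qquad
g(\widehat\phi)\le5g(w)+5g(v).
\]
The first inequality holds because $\widehat\phi$ minimizes the convex
function $F$, and the second because $g$ is convex. The third follows from
$\widehat\phi-\phi=2(w-\phi)-(v-\phi)$, the triangle inequality for
$\sqrt{\cQ}$, and $(2x+y)^2\le5(x^2+y^2)$. Together they give
\[
Y-g(u)\le\tfrac12g(w)-\tfrac72g(v)
\le\tfrac12\bigl[g(w)-F(w)\bigr]+\tfrac12\bigl[F(v)-7g(v)\bigr],
\]
and therefore
\[
e^Ye^{-g(u)}\le\tfrac12e^{g(w)-F(w)}+\tfrac12e^{F(v)-7g(v)}.
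\]
Keep the data fixed and integrate over $u\in\cH$, with respect to a Lebesgue
measure on $\cV$. The maps $u\mapsto w$ and $u\mapsto v$ are homotheties of
ratios $1/8$ and $1/4$ that send $\cH$ into itself. Changing variables,
\[
e^Y\int_\cH e^{-g}\le\frac{8^p}2\int_\cH e^{g-F}+\frac{4^p}2\int_\cH e^{F-7g}.
\]
The right side no longer involves $\widehat\phi$. By Tonelli's theorem and
Lemma~\ref{lem:moments}, each of its two integrals has expectation at most
$\int_\cH e^{-g}$. This number is deterministic, positive and finite, so we
may take expectations and divide by it.
\end{proof}

It remains to change the norm, which is the only step that uses coercivity.

\begin{proposition}[Error bound]\label{prop:error}
Let the coercivity condition hold on $\cV$ with a constant
$0<c\le1/(2\sigma^2)$. Then, for every $\psi\in\cH$,
\begin{equation}\label{eq:oracle}
c\,\E\,\tn{\widehat\phi-\phi}^2
\le\frac{63}{\sigma^2}\tn{\psi-\phi}^2+\frac{160\,\kappa}M\,p\log8.
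\end{equation}
For $0<\delta<1$, with probability at least $1-\delta$, the variable
$c\,\tn{\widehat\phi-\phi}^2$ obeys this bound with $p\log8+\log(1/\delta)$ in
place of $p\log8$.
\end{proposition}

\begin{proof}
Let $a=\tn{\psi-\phi}^2/\sigma^2$, so that $\cQ(\psi-\phi)\le a/2$ by
\eqref{eq:upper}. Since $\widehat\phi-\psi\in\cV$, coercivity and two triangle
inequalities give
\[
c\,\tn{\widehat\phi-\phi}^2
\le2c\,\tn{\widehat\phi-\psi}^2+a
\le2\cQ(\widehat\phi-\psi)+a
\le4\cQ(\widehat\phi-\phi)+3a.
\]
With $Y$ as in the preceding proof,
$4\cQ(\widehat\phi-\phi)=120\,\cQ(\psi-\phi)+160\,\kappa Y/M$. Thus
\[
c\,\tn{\widehat\phi-\phi}^2\le63a+\frac{160\,\kappa}M\,Y.
\]
Lemma~\ref{lem:convex} says that $\E\,e^Y\le8^p$. Hence $\E Y\le p\log8$ by
Jensen's inequality, and $\mathbb P\{Y>p\log8+\log(1/\delta)\}\le\delta$ by
Markov's inequality.
\end{proof}

In both theorems we may assume that $c_\cL\le1/(2\sigma^2)$. Otherwise
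\eqref{eq:upper} forces $\tn{\cdot}$ to vanish on every $\cL_n$, and then at
$\phi$ by approximation, so all the errors are zero. Let $\psi_n$ be a best
uniform approximation of $\phi$ in the finite-dimensional space $\cL_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\|\psi_n\|_\infty\le S+c_2=S_0$, so $\psi_n\in\cH_n$, and
$\tn{\psi_n-\phi}\le RS_0n^{-s}$. Apply Proposition~\ref{prop:error} with
$\cV=\cL_n$, $\psi=\psi_n$ and $p\le c_0n$. Since
$63R^2S_0^2/\sigma^2\le4\kappa$ and $160\log8<333$, we obtain \eqref{eq:main}
and the deviation bound. If $A^{-1}\le n^{2s+1}(\log M)/M\le A$, then
\[
n^{-2s}+\frac{c_0n}M
\le A\Bigl(1+\frac{c_0}{\log M}\Bigr)
\left(\frac{\log M}M\right)^{\frac{2s}{2s+1}}.
\]
As $\log M\ge1/2$ and $1/c_\cL\le1/(2\sigma^2c_\cL^2)$, this gives
\eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Since $S_0>S$, we have $\psi_{n_M}\in\cH_{n_M}$ for all large $M$. Apply
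Proposition~\ref{prop:error} with $\delta=M^{-2}$. By the Borel--Cantelli
lemma, almost surely, for all large $M$,
\[
c_\cL\tn{\widehat\phi_{T,M,\cH_{n_M}}-\phi}^2
\le\frac{63R^2}{\sigma^2}\|\psi_{n_M}-\phi\|_\infty^2
+160\,\kappa\,\frac{(\dim\cL_{n_M})\log8+2\log M}M.
\]
The right side tends to zero.
\end{proof}

\section{Final remarks}

The proof uses the particle system only through the linearity of
$h\mapsto\ff_h$ and the bound \eqref{eq:drift}; the gradient structure plays
no role. The constant $\kappa$ is independent of $d$ and stays bounded as $N$
or $T$ grows, although the coercivity constant may depend on all three. We
have not optimized the numerical constants.

Coercivity remains a hypothesis, as in \cite{LMT}, and we prove upper bounds
only. The discretization error for discrete-time observations is a separate
result \cite[Section 4]{LMT}, which we have not revisited.

\appendix
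\section{Appendix: a preliminary from stochastic calculus}

Let $\bB$ be a standard Brownian motion in $\R^{Nd}$, and let $\bH$ be a
bounded progressively measurable process with values in $\R^{Nd}$. Then
\begin{equation}\label{eq:super}
\E\exp\left(\int_0^T\langle\bH_t,d\bB_t\rangle
-\frac12\int_0^T\|\bH_t\|^2dt\right)\le1.
\end{equation}
Indeed, as a function of $T$ the exponential is a nonnegative local martingale
starting at $1$, and hence a supermartingale by Fatou's lemma; see
\cite[Section 3.5]{KS}. Lemma~\ref{lem:moments} uses this with
$\bH_t=-2\theta\sigma^{-1}\ff_{u-\phi}(\bX_t)$.

\end{document}
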